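\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the characterization of hyperbolic trains]
{A SHORT PROOF OF THE REAL VARIABLE CHARACTERIZATION OF GROMOV HYPERBOLIC TRAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Portilla, Rodr\'{\i}guez and Tour\'{\i}s proved that a train (in
particular, a flute surface) is Gromov hyperbolic exactly when a
certain quantity $K$, computed from the lengths of its fundamental
geodesics, is finite. We give a short and self-contained proof of
their theorem. The proof also shows that $K$ and the hyperbolicity
constant bound each other linearly.
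\end{abstract}

\maketitle

\section{Introduction.}

Gromov hyperbolicity is a large scale form of negative curvature (see
\cite{CDP}, \cite{GH}, \cite{G}). The Poincar\'e metric of a plane
domain always has curvature $-1$, but if the domain is infinitely
connected it may fail to be hyperbolic in this sense. Deciding which
case occurs is delicate even for Denjoy domains, whose boundary lies
on the real line.

Alvarez, Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite{APRT} studied
the doubles of metric spaces, and deduced that a Denjoy domain is
hyperbolic if and only if its fundamental geodesics stay within
bounded distance of the real line. Criteria in Euclidean terms were
found in \cite{HLPRT} and \cite{HPRT}. The latter paper also shows
that the Poincar\'e and quasihyperbolic metrics of a Denjoy domain are
simultaneously hyperbolic, a fact extended to all plane domains with a
Poincar\'e metric by Buckley and Herron \cite{BH}.

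For the Denjoy domains called trains, Portilla, Rodr\'{\i}guez and
Tour\'{\i}s \cite[Theorem 3.2]{PRT1} obtained a characterization which
involves only lengths of closed geodesics (see \cite{PRT2} for related
criteria). Their proof, the only one we know, starts from the theorem
of \cite{APRT}. It then estimates, from above and from below, the
distances from a point of a fundamental geodesic to the real intervals
of the domain, by means of eight auxiliary results.

Our aim is to give a simpler proof of this characterization, which is
Theorem \ref{t:main} below. Two observations make those distance
estimates unnecessary. The main one is that, to bound the function of
\cite{PRT1} at height $h$, one should look at the shortest path to the
real line from a \emph{higher} point. That path never descends to
height $h$. As a result it ends in an interval with an index in the
required range, its horizontal displacement is at most $e^{-h}$, and
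the most awkward term of the function vanishes. The other observation
is that, for the converse, the thinness of a hexagon can replace the
computation of distances inside it. We obtain in addition explicit
linear bounds, where \cite{PRT1} asserts only that the constants depend
on each other.

From \cite{APRT} we take the idea of using the distance to the real
line as an intermediate quantity, but we prove directly what we need
about it. From \cite{PRT1} we take the use of Fermi coordinates, the
idea of moving at constant height between fundamental geodesics, and
the statement of one estimate, Lemma \ref{l:trig}(1), which we prove
again. No result of these papers is assumed. As in \cite{PRT1}, the
computations are postponed to the last section. They use only
textbook formulas of hyperbolic trigonometry.

\medskip

\noindent
{\bf Notations.}
The unit disk $\DD$ and every train $\Omega$ carry their Poincar\'e
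metrics of curvature $-1$, and $d$ denotes distance. For
$F\subset\CC$ we write $F^{\pm}:=\{z\in F:\,\pm\Im z\ge0\}$, and for
$x\in\RR$ we write $x_+:=\max\{x,0\}$. Results of \cite{PRT1} are
numbered as in its arXiv version.

\section{Background on Gromov spaces and trains.}

\begin{definition}
In a metric space $X$, put
$(x|y)_w:=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$. The space is
\emph{$\delta$-hyperbolic} if
\begin{equation}
\label{e:hyp}
(x|z)_w\ge\min\big\{(x|y)_w,\,(y|z)_w\big\}-\delta
\end{equation}
for all $x,y,z,w\in X$, and \emph{hyperbolic} if this holds for some
$\delta\ge0$.
\end{definition}

It is enough to check one base point. This remark is due to Gromov
\cite[\S1.1]{G}, and we recall the argument.

\begin{lemma}
\label{l:base}
If \eqref{e:hyp} holds for one point $w=o$ and all $x,y,z$, then $X$ is
$2\delta$-hyperbolic.
\end{lemma}

\begin{proof}
We claim that
$$
(x|z)_o+(y|w)_o\ge
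\min\big\{(x|y)_o+(z|w)_o,\ (y|z)_o+(w|x)_o\big\}-2\delta .
$$
After a cyclic permutation of $x,y,z,w$, the largest of the four
products on the right is $(x|y)_o$. Then $(x|z)_o\ge(y|z)_o-\delta$ and
$(y|w)_o\ge(w|x)_o-\delta$, which gives the claim. All distances to $o$
cancel in the claim, so we may replace $o$ by $w$ in it. This is
\eqref{e:hyp} with $2\delta$.
\end{proof}

\begin{definition}
A \emph{train} is a domain $\Omega\subset\CC$ with
$\partial\Omega\subset\RR\cup\{\infty\}$ such that $\Omega\cap\RR$ is
the union of intervals $I_n=(a_n,b_n)$, $n\ge0$, where
$-\infty\le a_0$ and $b_n\le a_{n+1}$. It is a \emph{flute surface} if
$b_n=a_{n+1}$ for all $n$.

For $n\ge1$, the \emph{fundamental geodesic} $\gamma_n$ is the simple
closed geodesic which meets $\RR$ just in $I_0$ and $I_n$, and the
\emph{second fundamental geodesic} $\sigma_n$ is the one which meets
$\RR$ just in $I_n$ and $I_{n+1}$. Their lengths are denoted by $2l_n$
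and $2r_n$. A puncture counts as a closed geodesic of length zero: thus
$r_n=0$ if $b_n=a_{n+1}$, and $l_1=0$ if $b_0=a_1$.
\end{definition}

Let us recall the standard picture of a train. Conjugation is an
isometry of $\Omega$, so the intervals $I_n$, which form its fixed set,
are complete geodesic lines. Every curve from $z$ to $\bar z$ meets
$\RR$, and therefore
\begin{equation}
\label{e:rho}
d(z,\bar z)=2\rho(z),\qquad\text{where }\ \rho(z):=d(z,\Omega\cap\RR).
\end{equation}
The simply connected set $\Omega^+$ lifts to a closed region of $\DD$
bounded by disjoint geodesic lines, and such a region is convex.
Folding $\Omega$ onto $\Omega^+$ preserves the lengths of curves, so the
lift preserves distances. We identify $\Omega^+$ with this convex
region, and for $x,y\in\Omega^+$ we denote by $[x,y]$ the geodesic
segment joining them in it. The half $\Omega^-$ is an isometric copy of
$\Omega^+$.

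Being unique, $\gamma_n$ and $\sigma_n$ are invariant under conjugation.
Hence $\gamma_n^+$ is the common perpendicular of $I_0$ and $I_n$, and
$\sigma_n^+$ is that of $I_n$ and $I_{n+1}$. In particular,
$$
l_n=d(I_0,I_n),\qquad r_n=d(I_n,I_{n+1}).
$$
At a puncture the two lines are asymptotic and the perpendicular is
missing. If it is needed below as a side of a polygon, we use instead
a segment joining the two lines deep in the cusp, at distance greater
than $4$ from the point under study. That side can then be ignored in
the argument.

We use Fermi coordinates $(u,v)$ on $\DD$, with $I_0=\{v=0\}$ and
$v\ge0$ on $\Omega^+$. The metric is $dv^2+\cosh^2v\,du^2$, and the
\emph{height} $v$ is a $1$-Lipschitz function. If $l_n>0$, then
$\gamma_n^+=\{u_n\}\times[0,l_n]$ for some $u_n\in\RR$, and
\begin{equation}
\label{e:top}
d(x,I_n)=l_n-v(x)\qquad\text{for }x\in\gamma_n^+ .
\end{equation}
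The arc $\gamma_k^+$ cuts $\Omega^+$ into the two parts where $u<u_k$
and $u>u_k$. As a crosscut of the upper half-plane from $I_0$ to $I_k$,
it separates $I_1,\dots,I_{k-1}$ from $I_{k+1},I_{k+2},\dots$
Consequently $\{u_n\}$ is strictly monotone, say increasing, and for
$n,m\ge1$ we have:
\begin{itemize}
\item[(S)] if $k$ is strictly between $n$ and $m$, every curve in
$\Omega^+$ from $\gamma_n^+$ to $I_m$ meets $\gamma_k^+$.
\end{itemize}

\section{The main result.}

The following functions were introduced in \cite[Definition 3.1]{PRT1}.

\begin{definition}
\label{d:Gamma}
Let $n\ge1$ and $0\le h\le l_n$. Let $A_n(h)$ be the largest $m$ with
$1\le m<n$ and $l_m\le h$, or $1$ if there is none. Let $B_n(h)$ be the
smallest $m>n$ with $l_m\le h$, or $\infty$ if there is none. Put
$$
\Delta(k):=e^{-l_k}+e^{-l_{k+1}}+e^{-\frac12(l_k+l_{k+1}-r_k)_+}
+(r_k-l_k-l_{k+1})_+
$$
and
$$
\Gamma_{nm}(h):=
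\begin{cases}
(r_m+h-l_{m+1})_++e^h\sum_{k=m+1}^{n-1}\Delta(k), & m<n,\ l_m\le h,\\[3pt]
l_m-h+e^h\sum_{k=m}^{n-1}\Delta(k), & m<n,\ l_m>h,\\[3pt]
\min\{h,\,l_n-h\}, & m=n,\\[3pt]
l_m-h+e^h\sum_{k=n}^{m-1}\Delta(k), & m>n,\ l_m>h,\\[3pt]
(r_{m-1}+h-l_{m-1})_++e^h\sum_{k=n}^{m-2}\Delta(k), & m>n,\ l_m\le h.
\end{cases}
$$
\end{definition}

\begin{theorem}
\label{t:main}
For a train $\Omega$, let
$$
K:=\sup_{n\ge1}\ \sup_{h\in[0,l_n]}\ \min_{m\in[A_n(h),B_n(h)]}\Gamma_{nm}(h).
$$
Then $\Omega$ is hyperbolic if and only if $K<\infty$. More precisely,
if $\Omega$ is $\delta$-hyperbolic then $K\le2\delta+13$, and if
$K<\infty$ then $\Omega$ is $(24K+44)$-hyperbolic.
\end{theorem}

\noindent
{\bf Remarks.}

$(1)$ The minimum exists even if $B_n(h)=\infty$. In that case, for all
$m>n$ we have $l_m>h$ and
$\Gamma_{nm}(h)\ge l_m-h+\sum_{k=n}^{m-1}e^{-l_k}$. This tends to
$\infty$ with $m$, since either the series diverges or $l_m\to\infty$.

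$(2)$ As noted in \cite{PRT1}, one may restrict $h$ to $[l_0,l_n]$ for
a fixed $l_0>0$. Indeed $\Gamma_{nn}(h)\le h$, so the restricted
supremum $K(l_0)$ satisfies $K(l_0)\le K\le\max\{K(l_0),l_0\}$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Following \cite{APRT}, let $D$ be the supremum of $\rho$ on
$\bigcup_{n\ge1}\gamma_n^+$. The first two steps compare $D$ with $K$,
and the last two compare it with the hyperbolicity constant.

We begin by rewriting $\Gamma_{nm}(h)$ for $1\le h\le l_n$. Call $m\ge1$
\emph{admissible} if $m\in[A_n(h),B_n(h)]$, that is, if $l_k>h$ for all
$k$ strictly between $n$ and $m$. For an admissible $m\ne n$, define an
index $j$ and a number $E\ge0$ as follows.
\begin{itemize}
\item If $l_m>h$, then $j:=m$ and $E:=l_m-h$.
\item If $l_m\le h$, then $j:=m\pm1$ is the neighbor of $m$ on the side
of $n$, and $E:=\big(d(I_j,I_m)+h-l_j\big)_+$.
\end{itemize}
In both cases $\Gamma_{nm}(h)=E+S$, where $S:=e^h\sum\Delta(k)$ and the
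sum is over $\min\{n,j\}\le k<\max\{n,j\}$. Since $l_k\ge h\ge1$ for all
$k$ from $n$ to $j$ inclusive, Lemma \ref{l:trig}(1) gives
\begin{equation}
\label{e:S}
S/3\le e^h\,|u_j-u_n|\le6S .
\end{equation}

\medskip

\noindent
{\bf Step 1:} $K\le2D+13$.

Assume $D<\infty$, and fix $n$ and $h\in[0,l_n]$. We look for an
admissible $m$ with $\Gamma_{nm}(h)\le2D+13$. If
$\min\{h,l_n-h\}\le2D+1$, we take $m=n$. Otherwise $h>1$, and the point
$$
z:=(u_n,\,h+D+1)
$$
lies on $\gamma_n^+$. Choose $m\ge0$ and $w\in I_m$ with $d(z,w)\le D$.

The point of $[z,w]$ at distance $s$ from $z$ has height at least
$h+D+1-s>h$. Hence $m\ne0$, and $l_k>h$ whenever $[z,w]$ meets
$\gamma_k^+$. By (S), $m$ is admissible. We also have
$l_m\le v(w)\le h+2D+1$, so $m\ne n$. Finally,
$|du/ds|\le1/\cosh v\le2e^{-v}$ along $[z,w]$, and therefore
\begin{equation}
\label{e:drift}
|u-u_n|\le\int_0^D2e^{s-h-D-1}\,ds\le e^{-h}\qquad\text{on }[z,w].
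\end{equation}

If $l_m>h$, then $j=m$ and $E\le2D+1$. Applying \eqref{e:drift} and
Lemma \ref{l:trig}(2) at $w$, we get $|u_j-u_n|\le4e^{-h}$.

If $l_m\le h$, then $[z,w]$ contains a point $x\in\gamma_j^+$: take
$x=z$ if $j=n$, and use (S) otherwise. So $|u_j-u_n|\le e^{-h}$.
Moreover $E=0$, because by \eqref{e:top}
$$
d(I_j,I_m)\le l_j-v(x)+d(x,w)\le l_j-v(z)+d(z,w)<l_j-h .
$$

In both cases $S\le12$ by \eqref{e:S}, and $\Gamma_{nm}(h)=E+S\le2D+13$.

\medskip

\noindent
{\bf Step 2:} $D\le6K+8$.

Assume $K<\infty$. Let $z=(u_n,h)\in\gamma_n^+$, and choose
$m\in[A_n(h),B_n(h)]$ with $\Gamma_{nm}(h)\le K$. Since
$\rho(z)\le\min\{h,l_n-h\}=\Gamma_{nn}(h)$, we may assume that $h\ge1$
and $m\ne n$. The point $z':=(u_j,h)$ lies on $\gamma_j^+$. Moving in
$\DD$ at constant height and using \eqref{e:S}, we get
$$
d(z,z')\le|u_j-u_n|\cosh h\le6S .
$$
It suffices to show that $\rho(z')\le E+8$, since then
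$\rho(z)\le6S+E+8\le6K+8$.

If $l_m>h$, then $d(z',I_m)=E$ by \eqref{e:top}. If $l_m\le h$, consider
the hexagon formed by $\gamma_j^+$, $\gamma_m^+$, the common
perpendicular $\sigma$ of $I_j$ and $I_m$, and three segments of $I_0$,
$I_j$ and $I_m$. By Lemma \ref{l:thin}(2), some point $y$ on a side
other than $\gamma_j^+$ satisfies $d(z',y)\le4$. We check that
$\rho(y)\le E+4$. If $y$ lies on $I_0$, $I_j$ or $I_m$, then $\rho(y)=0$.
If $y\in\gamma_m^+$, then $\rho(y)\le l_m-v(y)\le h-v(y)\le4$. If
$y\in\sigma$, then
$$
\rho(y)\le d(y,I_m)=d(I_j,I_m)-d(y,I_j)\le d(I_j,I_m)-(l_j-h-4)\le E+4 .
$$

\medskip

\noindent
{\bf Step 3:} \emph{if $\Omega$ is $\delta$-hyperbolic, then $D\le\delta$.}

Let $z\in\gamma_n^+$, and let $p,q\in\RR$ be the endpoints of
$\gamma_n^+$. Then $(p|q)_z=0$, while $(p|\bar z)_z=(\bar z|q)_z=\rho(z)$
by symmetry and \eqref{e:rho}. So \eqref{e:hyp} gives $\rho(z)\le\delta$.

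\medskip

\noindent
{\bf Step 4:} \emph{if $D<\infty$, then $\Omega$ is $(4D+12)$-hyperbolic.}

Fix $o\in I_0$. If $p\in I_n$ with $n\ge1$, then $[o,p]$ is a side of a
quadrilateral whose other sides are $\gamma_n^+$ and two segments of
$I_0$ and $I_n$. By Lemma \ref{l:thin}(2), $\rho\le D+2$ on $[o,p]$. This
is also true, trivially, if $p\in I_0$.

Join $o$ to each $x\in\Omega$ by the geodesic in $\Omega^+$ if
$x\in\Omega^+$, and by the geodesic in $\Omega^-$ otherwise. Let $x_t$ be
its point at distance $t$ from $o$. We claim that
\begin{equation}
\label{e:fellow}
d(x_t,y_t)\le2D+6\qquad\text{whenever }\ 0\le t\le(x|y)_o .
\end{equation}
If both or neither of $x,y$ lie in $\Omega^+$, this follows from Lemma
\ref{l:thin}(1). Suppose that $x\in\Omega^+$ and $y\notin\Omega^+$. A
shortest path from $x$ to $y$ contains a real point $p$. Since
$d(x,y)=d(x,p)+d(p,y)$, the triangle inequality shows that $(x|p)_o$ and
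$(p|y)_o$ are at least $(x|y)_o\ge t$. Applying Lemma \ref{l:thin}(1)
once in each half, we obtain
$$
d(x_t,y_t)\le d(x_t,p_t)+d(p_t,\overline{p_t})+d(\overline{p_t},y_t)
\le1+2\rho(p_t)+1\le2D+6 .
$$

Now let $x,y,z\in\Omega$ and $t:=\min\{(x|y)_o,(y|z)_o\}$. Going from $x$
to $z$ through $x_t$, $y_t$ and $z_t$, we get from \eqref{e:fellow}
$$
d(x,z)\le\big(d(o,x)-t\big)+2(2D+6)+\big(d(o,z)-t\big),
$$
that is, $(x|z)_o\ge t-(2D+6)$. (This last deduction is standard; see
\cite[Chapter 2]{GH}.) Lemma \ref{l:base} completes the step.

\medskip

Steps 1 and 3 give $K\le2\delta+13$. Steps 2 and 4 give hyperbolicity
with constant $4(6K+8)+12=24K+44$.
\end{proof}

\section{Two trigonometric lemmas.}

The formulas quoted in this section can be found in
\cite[Chapter 2]{B} and \cite[Chapter VI]{F}. The first lemma is the
classical thinness of triangles in $\DD$, with a convenient constant.

\begin{lemma}
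\label{l:thin}
The following hold in $\DD$.
\begin{enumerate}
\item[$(1)$] If $x'\in[o,x]$ and $y'\in[o,y]$ are at the same distance
$t\le(x|y)_o$ from $o$, then $d(x',y')\le1$.
\item[$(2)$] In a geodesic polygon with $N\ge3$ sides, each point of a
side is within distance $N-2$ of one of the other sides.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Assume $t>0$. Let $a:=d(o,x)$ and $b:=d(o,y)$, and let $\theta$ be
the angle at $o$. The law of cosines and the inequality
$d(x,y)\le a+b-2t$ give
$$
\sin^2\frac\theta2=\frac{\cosh d(x,y)-\cosh(a-b)}{2\sinh a\,\sinh b}
\le\frac{\sinh(a-t)\,\sinh(b-t)}{\sinh a\,\sinh b}\le e^{-2t}.
$$
Hence $d(x',y')\le2\sinh\frac12d(x',y')=2\sinh t\,\sin\frac\theta2\le1$.

$(2)$ For a triangle with vertices $o,x,y$ we have
$(x|y)_o+(o|y)_x=d(o,x)$. So $(1)$ applies, at $o$ or at $x$, to each
point of $[o,x]$. The general case follows by induction, cutting off a
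triangle along a diagonal.
\end{proof}

The first part of the next lemma is a case of
\cite[Proposition 4.8]{PRT1}, with explicit constants. The second is the
computation behind the collar lemma.

\begin{lemma}
\label{l:trig}
The following hold in any train.
\begin{enumerate}
\item[$(1)$] If $l_k,l_{k+1}\ge1$, then
$\frac13\Delta(k)\le u_{k+1}-u_k\le6\Delta(k)$.
\item[$(2)$] If $l_m\ge1$, then $|u-u_m|\le3e^{-l_m}$ at every point
$(u,v)$ of $I_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Write $x:=l_k$, $y:=l_{k+1}$, $r:=r_k$, $s:=r-x-y$ and
$t:=u_{k+1}-u_k$. The right-angled hexagon with alternate sides
$\gamma_k^+$, $\sigma_k^+$, $\gamma_{k+1}^+$ satisfies
$$
\cosh r=\sinh x\,\sinh y\,\cosh t-\cosh x\,\cosh y,
$$
also in the limit case $r=0$. Equivalently,
$$
\sinh^2\frac t2=\frac{\cosh r+\cosh(x-y)}{2\sinh x\,\sinh y}
=\frac{e^{s}(1+e^{-2r})+e^{-2x}+e^{-2y}}{(1-e^{-2x})(1-e^{-2y})}\,.
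$$
The last denominator lies between $1/2$ and $1$, so
$$
M\le\sinh\frac t2\le3M,\qquad\text{where }\ M:=\max\{e^{-x},e^{-y},e^{s/2}\}.
$$
If $s\le0$, then $M\le1$ and hence $M\le t\le6M$, while
$M\le\Delta(k)\le3M$. If $s>0$, then $M=e^{s/2}$ and
$2M\le e^{t/2}\le7M$. Hence $s+1\le t\le s+4$, while
$s+1\le\Delta(k)\le s+2$. The assertion follows in both cases.

$(2)$ The quadrilateral with vertices $(u,0)$, $(u_m,0)$, $(u_m,l_m)$ and
$(u,v)$ has right angles at the first three, so
$\tanh l_m\,\cosh(u-u_m)=\tanh v<1$. Therefore
$|u-u_m|\le\sinh|u-u_m|<1/\sinh l_m\le3e^{-l_m}$.
\end{proof}

\end{document}
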